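# A contraction proof of global Gevrey well-posedness and the hydrostatic limit for the 3D hyperbolic Navier–Stokes equations in a thin strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yang proved that the 3D hyperbolic Navier–Stokes equations in a thin strip, and their hydrostatic limit, are globally well-posed for small Gevrey-2 data, and they justified the limit. We show that both systems can be solved by the ordinary contraction principle on the whole time axis. One linear estimate and one product estimate give existence, uniqueness, higher regularity and convergence. The argument also improves the decay from $e^{-t/32}$ to $e^{-t/2}$, and the convergence rate from $\varepsilon$ to $\varepsilon^2$.

## 1. Introduction

Let $(x,y)\in\Omega=\mathbb R^2\times(0,1)$ and $0\le\varepsilon\le1$. We consider

$$
\mathcal L u+\partial_xp=0,\qquad \varepsilon^2\mathcal Lv+\partial_yp=0,\qquad \partial_x\cdot u+\partial_yv=0,\qquad (u,v)|_{y=0,1}=0, \tag{1}
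$$

where $u$ takes values in $\mathbb R^2$, $v$ is scalar, and

$$
\mathcal L=\partial_t^2+\partial_t+u\cdot\partial_x+v\partial_y-\varepsilon^2\Delta_x-\partial_y^2 .
$$

For $\varepsilon>0$ this is the rescaled hyperbolic Navier–Stokes system. For $\varepsilon=0$ it is the hyperbolic hydrostatic system. In both cases

$$
v=v[u]:=-\partial_x\cdot\int_0^yu\,dy',
$$

and we take $w=(u,\varepsilon v)$ as the unknown. A field $(u,\varepsilon v[u])$ is *compatible* if $u|_{y=0,1}=0$ and $\partial_x\cdot\int_0^1u\,dy=0$. We prescribe $(w,\partial_tw)|_{t=0}=(w_0,w_1)$, with compatible $w_j=(u_j,\varepsilon v[u_j])$. When $\varepsilon=0$ we identify $w$ with $u$.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. The norms of Li and Yang are $|f|_{X_\rho}=N_\rho(f,\partial_tf,\partial_yf)$, where

$$
N_\rho(f)^2=\sum_{j=1}^2\sum_{m\ge0}L_{\rho,m}^2\|\partial_{x_j}^mf\|^2,\qquad L_{\rho,m}=\frac{\rho^{m+1}(m+1)^7}{(m!)^2}.
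$$

For initial data the entry $\partial_tf$ is omitted. The notation $f\in C([0,\infty);X_\rho)$ means that $(f,\partial_tf,\partial_yf)$ is continuous in time for $N_\rho$.

### Previous results

In two dimensions, global well-posedness and the hydrostatic limit were proved by Aarach [1] for small analytic data and by Paicu and Zhang [8] for small Gevrey-2 data. Both use Littlewood–Paley theory.

Li and Yang [4, Theorems 1.3–1.5] treated three dimensions by a direct energy method, which is the simplest proof I know. Put $\rho(t)=\frac{\rho_0}2(1+e^{-t/96})$. Under the hypotheses of parts (a), (b) and (c) below, they obtain a unique global solution in $C([0,\infty);X_{\rho(t)})$ and, respectively,

$$
\begin{gathered}
|w(t)|_{X_{\rho(t)}}\le4\delta e^{-t/32},\qquad
|\partial_tu(t)|_{X_{\rho(t)}}+|\partial_yu(t)|_{X_{\rho(t)/2}}\le C\delta e^{-t/32},\\
\sup_{t\ge0}|u^\varepsilon(t)-u(t)|_{X_{\rho(t)/2}}\le C(d+\varepsilon).
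\end{gathered}
$$

Here $d$ is the distance between the data, defined in (c).

### The result

**Theorem.** For every $\rho_0>0$ there are $\delta_*,C>0$ such that the following holds for all $0<\delta\le\delta_*$ and $0\le\varepsilon\le1$.

**(a)** If the data are compatible and $|w_0|_{X_{2\rho_0}}+|w_1|_{X_{2\rho_0}}\le\delta$, then (1) has a solution $w\in C([0,\infty);X_{\rho_0})$. It is unique in $C([0,\infty);X_{\rho_0/2})$, and

$$
|w(t)|_{X_{\rho_0}}\le2(1+\varepsilon/\rho_0)\,\delta\,e^{-t/2}.
$$

**(b)** If moreover $\varepsilon=0$ and $|\partial_yu_0|_{X_{2\rho_0}}\le\delta$, then $\partial_tu,\partial_yu\in C([0,\infty);X_{\rho_0})$ and

$$
|\partial_tu(t)|_{X_{\rho_0}}+|\partial_yu(t)|_{X_{\rho_0}}\le60\,\delta\,e^{-t/2}.
$$

**(c)** Let $(u^\varepsilon,v^\varepsilon)$ be as in (a), with $\varepsilon>0$, and let $(u,v)$ be as in (b). Put $d=|u_0^\varepsilon-u_0|_{X_{2\rho_0}}+|u_1^\varepsilon-u_1|_{X_{2\rho_0}}$. Then

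$$
|(u^\varepsilon-u,\,v^\varepsilon-v)(t)|_{X_{\rho_0}}\le C(d+\varepsilon^2\delta)\,e^{-t/3}.
$$

Since $\rho_0/2\le\rho(t)\le\rho_0$ and the norms increase with $\rho$, this contains the three theorems of [4]. The constant in (a) is at most $4$ when $\varepsilon\le\rho_0$. The range of the small parameter $\varepsilon$ is not specified in [4], and Section 6.2 shows that the constant $4$ requires a restriction of this kind.

### What is new

The main contribution is the proof. The nonlinear term is bounded by products of one $x$-derivative and one $y$-derivative of $w$. The wave energy controls the $y$-derivative. The $x$-derivative falls on $w$ itself, whose Duhamel kernel carries a factor $t-\tau$. A Gevrey-2 radius shrinking at speed $\theta$ then absorbs that derivative, because

$$
\int_0^\infty|\xi|\,r\,e^{-\theta|\xi|^{1/2}r}\,dr=\theta^{-2}.
$$

So the Duhamel term is a bounded bilinear map on a fixed Banach space.

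This removes the corrected energy functionals of [4, 8], their binomial sums or paraproducts, the bootstrap for global existence, and the elliptic equation for the pressure. The nonlinear estimate is proved once and serves both systems, the time derivative and the difference of two solutions. The papers [4, 8] present a priori estimates and omit the construction of solutions, whereas here the estimates themselves give the construction.

Several ingredients are known:

- Exponential Fourier weights are used as in Foias and Temam [3].
- Iteration with a shrinking radius is the idea of the abstract Cauchy–Kovalevskaya theorem [6, 7]. A radius decreasing exponentially to a positive limit appears in [4, 8].
- De Anna, Kortum and Scrobogna [2] use a power of $t-\tau$ in a Volterra kernel, frequency by frequency, to obtain local Gevrey bounds for a related linear equation.
- A rate $\varepsilon^2$ is known locally in time for the parabolic system with convex data [9].

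No result of these papers is used below.

**Convention.** Constants $C$, and those implied by $\lesssim$, may depend on $\rho_0$. They never depend on $\varepsilon$, on $\delta$, or on the parameters $s,T$ introduced below.

## 2. Fourier norms

Let $\hat f$ be the unitary Fourier transform in $x$. For $s\ge0$ put

$$
[f](\xi)=\|\hat f(\xi,\cdot)\|_{L^2(0,1)},\qquad \lambda(\xi)=\tfrac1{10}\sqrt{\rho_0(1+|\xi|_\infty)},\qquad \|f\|_s=\big\|\lambda^4e^{s\lambda}[f]\big\|_{L^2(\mathbb R^2)} .
$$

The function $\lambda$ is subadditive, and $\lambda^2$ is comparable to $1+|\xi|$. In particular, for each fixed multi-index $\alpha$,

$$
\|\partial_x^\alpha f\|_s\lesssim\|f\|_{s+1}. \tag{2}
$$

The next lemma serves only to translate between these norms and those of the theorem.

**Lemma 1.** We have

$$
N_{\rho_0}(f)\lesssim\|f\|_{21},\qquad\|f\|_{28}\lesssim N_{2\rho_0}(f),\qquad\|f\|_{14}\lesssim N_{\rho_0/2}(f), \tag{3}
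$$

$$
N_{\rho_0}(f)\le\tfrac12N_{2\rho_0}(f),\qquad N_{\rho_0}(\partial_xf)\le\rho_0^{-1}N_{2\rho_0}(f). \tag{4}
$$

*Proof.* By Plancherel, $N_\rho(f)=\|M_\rho[f]\|_{L^2}$, where $M_\rho^2=\sum_mL_{\rho,m}^2(\xi_1^{2m}+\xi_2^{2m})$. With $n=|\xi|_\infty$,

$$
\sup_mL_{\rho,m}n^m\le M_\rho\le\sqrt2\sum_mL_{\rho,m}n^m .
$$

Since $\binom{2m}m^{1/m}\to4$, we have $((2m)!\,L_{\rho,m})^{1/(2m)}\to2\sqrt\rho$. Termwise comparison with the series of $\cosh$ gives

$$
c\cosh(a\sqrt n)\le M_\rho\le c'\cosh(b\sqrt n)\qquad\text{whenever }0<a<2\sqrt\rho<b,
$$

with $c,c'>0$ independent of $\xi$. This proves (3), because $2<2.1$, $2.8<2\sqrt2$ and $1.4<\sqrt2$.

The first bound in (4) follows from $L_{\rho_0,m}=2^{-m-1}L_{2\rho_0,m}$. The second follows from

$$
\frac{L_{\rho_0,m}}{L_{2\rho_0,m+1}}\le\frac{(m+1)^2}{2^{m+2}\rho_0}\le\frac9{16\rho_0},\qquad|\xi|^2(\xi_1^{2m}+\xi_2^{2m})\le2(\xi_1^{2m+2}+\xi_2^{2m+2}).\qquad\square
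$$

## 3. The system as a damped wave equation

Put $\nabla_\varepsilon=(\varepsilon\partial_x,\partial_y)$ and

$$
Dw=(w,\partial_tw,\nabla_\varepsilon w).
$$

Let $V$ be the Hilbert space of compatible fields $w\in L^2$ with $\nabla_\varepsilon w\in L^2$. Let $H$ be its closure in $L^2$, and let $P$ be the orthogonal projection onto $H$. The closed form $\|\nabla_\varepsilon w\|^2$ on $V$ defines a self-adjoint operator $A$ on $H$. Poincaré's inequality gives $A\ge\pi^2$.

For $w=(u,\varepsilon v[u])$ and a scalar or vector function $f$, set

$$
B(w,f)=u\cdot\partial_xf+v[u]\,\partial_yf .
$$

Eliminating the pressure in the usual way turns (1) into the equivalent equation

$$
\partial_t^2w+\partial_tw+Aw=-PB(w,w), \tag{5}
$$

understood in $V'$. The routine verification is in Section 6.1.

We use the standard solution of the abstract wave equation; see [5, Chapter 3, §8]. For $w_0\in V$, $w_1\in H$ and $F\in L^2_{\rm loc}([0,\infty);L^2)$, the equation

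$$
\partial_t^2w+\partial_tw+Aw=PF
$$

has a unique solution $w=S(w_0,w_1,F)\in C(V)\cap C^1(H)$ with data $(w_0,w_1)$. With $\omega=(A-\frac14)^{1/2}$, the spectral theorem gives

$$
w(t)=e^{-t/2}\cos(t\omega)w_0+K(t)\big(w_1+\tfrac12w_0\big)+\int_0^tK(t-\tau)F(\tau)\,d\tau,\qquad K(t)=e^{-t/2}\frac{\sin t\omega}{\omega}P .
$$

If $F=0$, then $\zeta=e^{t/2}w$ conserves

$$
\|\partial_t\zeta\|^2+\|\omega\zeta\|^2=e^t\big(\|\partial_tw\|^2+\langle\partial_tw,w\rangle+\|\nabla_\varepsilon w\|^2\big).
$$

By Poincaré's inequality, the expression in parentheses lies between $\frac12\|Dw\|^2$ and $2\|Dw\|^2$. So free solutions satisfy $\|Dw(t)\|\le2e^{-t/2}\|Dw(0)\|$. Since $K(t)f$ is the free solution with data $(0,Pf)$, and $|\sin r|\le|r|$,

$$
\|DK(t)f\|\le2e^{-t/2}\|f\|,\qquad\|K(t)f\|\le te^{-t/2}\|f\|.
$$

These bounds also hold frequency by frequency. Indeed, let $\Gamma=-\Gamma\subset\mathbb R^2$ be measurable. The Fourier multiplier $\mathbf 1_\Gamma$ is an orthogonal projection that preserves $V$ and commutes with $\nabla_\varepsilon$. It therefore commutes with $P$ and $A$. As $\Gamma$ is arbitrary, we may replace $\|\cdot\|$ by $[\,\cdot\,](\xi)$, for almost every $\xi$, in the three bounds above and in $\|Pf\|\le\|f\|$. Thus $w=S(w_0,w_1,F)$ satisfies

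$$
[Dw(t)]\le2e^{-t/2}[Dw(0)]+2\int_0^te^{-(t-\tau)/2}[F(\tau)]\,d\tau, \tag{6}
$$

$$
[w(t)]\le2e^{-t/2}[Dw(0)]+\int_0^t(t-\tau)\,e^{-(t-\tau)/2}[F(\tau)]\,d\tau. \tag{7}
$$

## 4. The two estimates

For $s\ge0$ let $\sigma(t)=s+e^{-t/6}$, and define

$$
\|F\|_{Z_s}=\big\|e^{t/3}\|F(t)\|_{\sigma(t)}\big\|_{L^2_t},
$$

$$
\|w\|_{Y_s}=\sup_te^{t/3}\|Dw(t)\|_{\sigma(t)}+\|Dw\|_{Z_s}+\big\|\,\|\partial_xw(t)\|_{\sigma(t)}\big\|_{L^2_t}.
$$

Time runs over $[0,\infty)$. Everything in this section holds equally on $[0,T]$, where we write $Y_s(T)$.

The functions $w\in C(V)\cap C^1(H)$ with finite norm form a Banach space $Y_s$. For $w\in Y_s$, the function $Dw$ is continuous in $L^2$ and bounded for $\|\cdot\|_s$. Hence it is continuous for $\|\cdot\|_{s'}$ whenever $s'<s$.

**Lemma 2 (linear estimate).** If $w=S(w_0,w_1,F)$, then

$$
\|w\|_{Y_s}\lesssim\|Dw(0)\|_{s+2}+\|F\|_{Z_s}.
$$

*Proof.* Since $\sigma$ decreases, (6) gives

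$$
e^{t/3}\|Dw(t)\|_{\sigma(t)}\le2e^{-t/6}\|Dw(0)\|_{s+1}+2\int_0^te^{-(t-\tau)/6}\,e^{\tau/3}\|F(\tau)\|_{\sigma(\tau)}\,d\tau .
$$

Young's inequality bounds this in $L^\infty_t$ and in $L^2_t$. This handles the first two terms of the norm.

For the third term, multiply (7) by $|\xi|\lambda^4e^{\sigma(t)\lambda}$. By (2), the data contribute $\lesssim\|Dw(0)\|_{s+2}$. To treat the integral, fix $\xi$ and put

$$
G(\tau)=e^{\tau/3}\lambda^4e^{\sigma(\tau)\lambda}[F(\tau)],\qquad z=\lambda\big(e^{-\tau/6}-e^{-t/6}\big)\qquad(\tau\le t).
$$

We have $|\xi|\lesssim\lambda^2$ and $e^{-(t-\tau)/2}e^{-\tau/3}\le e^{-t/3}$. So the weighted integral is at most a constant times

$$
\int_0^tk(t,\tau)G(\tau)\,d\tau,\qquad k(t,\tau)=\lambda^2e^{-t/3}(t-\tau)e^{-z}.
$$

Now $\partial_tz=\frac\lambda6e^{-t/6}\le|\partial_\tau z|$ and $(t-\tau)\,\partial_tz\le z$. Therefore

$$
k=36\,(\partial_tz)^2(t-\tau)e^{-z}\le36\,ze^{-z}\,\partial_tz\le36\,ze^{-z}\,|\partial_\tau z| .
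$$

Hence both $\int_\tau^\infty k\,dt$ and $\int_0^tk\,d\tau$ are at most $36\int_0^\infty ze^{-z}dz=36$. By Schur's test, $k$ defines an operator of norm at most $36$ on $L^2_t$, for every $\xi$. Take the $L^2_\xi$ norm and use $\|G\|_{L^2_{\tau,\xi}}=\|F\|_{Z_s}$. $\square$

**Lemma 3 (product estimate).** For compatible $w$ and $s\ge0$,

$$
\|B(w,f)\|_s\lesssim\|\partial_yw\|_s\|\partial_xf\|_s+\|\partial_xw\|_s\|\partial_yf\|_s . \tag{8}
$$

Consequently $\|B(w,\tilde w)\|_{Z_s}\lesssim\|w\|_{Y_s}\|\tilde w\|_{Y_s}$.

*Proof.* Integration from $y=0$ gives $\sup_y|\hat u|\le[\partial_yw]$ and $\sup_y|\widehat{v[u]}|\le[\partial_xw]$. Hence

$$
[B(w,f)]\lesssim[\partial_yw]*[\partial_xf]+[\partial_xw]*[\partial_yf].
$$

We have $e^{s\lambda(\xi)}\le e^{s\lambda(\xi-\xi')}e^{s\lambda(\xi')}$, and $\lambda^4$ is comparable to the Fourier weight of the algebra $H^2(\mathbb R^2)$. This proves (8).

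For the last assertion, use (8) with $\sigma(t)$ in place of $s$. In each product, put $e^{t/3}$ times the $y$-derivative in $L^\infty_t$, and the $x$-derivative in $L^2_t$. $\square$

**Corollary (stability).** There is $\eta>0$, depending only on $\rho_0$, with the following property. Let $w$ solve (5), and let $\tilde w$ solve (5) with an additional force $PR$ on the right. If $\|w\|_{Y_s},\|\tilde w\|_{Y_s}\le\eta$, then

$$
\|w-\tilde w\|_{Y_s}\lesssim\|D(w-\tilde w)(0)\|_{s+2}+\|R\|_{Z_s}. \tag{9}
$$

*Proof.* The difference $W=w-\tilde w$ solves the linear equation with $F=-B(W,w)-B(\tilde w,W)-R$. Apply Lemmas 2 and 3, and absorb the term $C\eta\|W\|_{Y_s}$. $\square$

## 5. Proof of the theorem

Throughout, $\delta_*$ is taken small in terms of $\rho_0$.

### Part (a)

*Existence.* By (2) and (3), the data satisfy $\|Dw(0)\|_{27}\lesssim\delta$. Let

$$
\Phi(w)=S\big(w_0,w_1,-B(w,w)\big).
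$$

Lemmas 2 and 3 give, in $Y=Y_{25}$,

$$
\|\Phi(w)\|_Y\le C\delta+C\|w\|_Y^2,\qquad\|\Phi(w)-\Phi(\tilde w)\|_Y\le C\big(\|w\|_Y+\|\tilde w\|_Y\big)\|w-\tilde w\|_Y . \tag{10}
$$

For small $\delta$, the map $\Phi$ is a contraction of the closed ball of radius $2C\delta<\eta$. Its fixed point $w$ solves (5). By (3), it belongs to $C([0,\infty);X_{\rho_0})$.

*Decay.* We know that $\|Dw(t)\|_{25}\lesssim\delta e^{-t/3}$. By (2), (3) and (8),

$$
N_{\rho_0}\big(B(w,w)(t)\big)\lesssim\delta^2e^{-2t/3}.
$$

Multiply (6) by $M_{\rho_0}$ and take the $L^2_\xi$ norm. Since $\frac23>\frac12$,

$$
e^{t/2}N_{\rho_0}(Dw(t))\le2N_{\rho_0}(Dw(0))+C\delta^2. \tag{11}
$$

By (4), $N_{\rho_0}(Dw(0))\le(\frac12+\varepsilon/\rho_0)\delta$. The stated bound follows once $C\delta\le1$.

*Uniqueness.* Let $\tilde w\in C([0,\infty);X_{\rho_0/2})$ be any solution with the same data. By (2) and (3), $\|\tilde w\|_{Y_0(T)}$ is finite and continuous in $T\ge0$. Suppose that the largest interval $[0,T_*]$ on which $\tilde w=w$ is bounded, allowing $T_*=0$. Then

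$$
\|\tilde w\|_{Y_0(T_*)}=\|w\|_{Y_0(T_*)}<\eta,
$$

so $\|\tilde w\|_{Y_0(T)}\le\eta$ for some $T>T_*$. By (9), $\tilde w=w$ on $[0,T]$, a contradiction.

### Part (b)

*The time derivative.* We run the same contraction on the complete metric space

$$
\{u\in Y:\ \partial_tu\in Y,\ u(0)=u_0\},\qquad\text{with the norm }\|u\|_Y+\|\partial_tu\|_Y .
$$

Since $\partial_y^2u_0\in L^2$, we have $Au_0=-P\partial_y^2u_0$. For $u$ in this space,

$$
\partial_t\Phi(u)=S\big(u_1,u_2,-B(\partial_tu,u)-B(u,\partial_tu)\big),\qquad u_2:=P\big(\partial_y^2u_0-B(u_0,u_0)\big)-u_1 . \tag{12}
$$

Indeed, $u_0$ plus the time integral of the right-hand side solves the linear problem that defines $\Phi(u)$.

By (2), (3) and (8), $\|(u_1,u_2,\partial_yu_1)\|_{27}\lesssim\delta$. So Lemmas 2 and 3 give (10) for the new norm as well. The corresponding ball is nonempty, as it contains $S(u_0,u_1,0)$. By uniqueness, the fixed point is the solution of part (a). Thus

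$$
\|u\|_{Y_{25}}+\|\partial_tu\|_{Y_{25}}\lesssim\delta, \tag{13}
$$

and in particular $\partial_tu\in C([0,\infty);X_{\rho_0})$.

As before, the force in (12) has $N_{\rho_0}$ norm $\lesssim\delta^2e^{-2t/3}$, so (11) holds for $\partial_tu$. By (4), $N_{\rho_0}(u_1,u_2,\partial_yu_1)\le\frac32\delta+C\delta^2$. Hence

$$
|\partial_tu(t)|_{X_{\rho_0}}\le4\delta e^{-t/2}.
$$

*The vertical derivative.* Put $g=\partial_t^2u+\partial_tu+B(u,u)$. It is continuous for $N_{\rho_0}$, and the bounds above give $N_{\rho_0}(g)\le7\delta e^{-t/2}$.

By (1), $\partial_y^2u-g=\partial_xp$ does not depend on $y$. After pairing with a test function of $(t,x)$, this is an identity in $L^2(0,1)$. Integrate it against $y(1-y)$. The boundary conditions give $\int_0^1y(1-y)\partial_y^2u\,dy=-2\int_0^1u\,dy$, so

$$
\partial_y^2u=g-6\int_0^1\big(2u+y(1-y)g\big)\,dy .
$$

Thus $\partial_y^2u$ is continuous for $N_{\rho_0}$, and

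$$
N_{\rho_0}(\partial_y^2u)\le\tfrac52N_{\rho_0}(g)+12N_{\rho_0}(u)\le42\,\delta e^{-t/2}.
$$

The other two entries of $|\partial_yu|_{X_{\rho_0}}$ are $\partial_yu$ and $\partial_t\partial_yu$. They are continuous, with norms at most $2\delta e^{-t/2}$ and $4\delta e^{-t/2}$. Adding these bounds proves (b).

### Part (c)

Let $(u,v,p)$ be the hydrostatic solution. Form $\mathcal L$ with this $(u,v)$ and the given $\varepsilon>0$, and put

$$
h=\mathcal Lv=v\big[\partial_t^2u+\partial_tu-\varepsilon^2\Delta_xu\big]+\partial_x\cdot\partial_yu+B(u,v).
$$

With the corrected pressure $\tilde p=p+\varepsilon^2\int_y^1h\,dy'$, we have

$$
\varepsilon^2\mathcal Lv+\partial_y\tilde p=0,\qquad\mathcal Lu+\partial_x\tilde p=\varepsilon^2r,\qquad r:=-\Delta_xu+\partial_x\int_y^1h\,dy' .
$$

So $\tilde w=(u,\varepsilon v)$ solves (5), for this $\varepsilon$, with the additional force $PR$, where $R=(\varepsilon^2r,0)$.

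By (2) and (8), for every $s\ge0$,

$$
\|r\|_s\lesssim\|u\|_{s+1}+\|h\|_{s+1}\lesssim\|Du\|_{s+2}+\|D\partial_tu\|_{s+2}+\|Du\|_{s+2}^2 ,
$$

where $D$ on the right is taken with $\varepsilon=0$. Therefore (13) gives $\|R\|_{Z_{23}}\lesssim\varepsilon^2\delta$.

Let $w^\varepsilon=(u^\varepsilon,\varepsilon v^\varepsilon)$. The map $u\mapsto v[u]$ costs one $x$-derivative, so (2), (3) and (13) also give

$$
\|\tilde w\|_{Y_{23}}\lesssim\delta,\qquad\|D(w^\varepsilon-\tilde w)(0)\|_{25}\lesssim d .
$$

For small $\delta$ we can apply (9) with $s=23$. It yields

$$
\|D(w^\varepsilon-\tilde w)(t)\|_{23}\lesssim(d+\varepsilon^2\delta)\,e^{-t/3}.
$$

Since $v^\varepsilon-v=v[u^\varepsilon-u]$, part (c) follows from (2) and (3). $\blacksquare$

## 6. Two complements

### 6.1. Equivalence of (1) and (5)

Let $(\varphi,\psi)\in C_c^\infty(\Omega)^3$ be divergence-free. Testing (1) against $(\varphi,\psi)$ is the same as testing (5) against $(\varphi,\varepsilon\psi)\in V$. So (5) implies that the distribution $(\mathcal Lu,\varepsilon^2\mathcal Lv)$ is curl-free. It is then a gradient on the convex set $\Omega$, which gives (1).

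For the converse, it suffices to show that these test fields are dense in $V$. Let $(\varphi,\varepsilon\psi)\in V$, with $\psi=v[\varphi]$. By a Fourier cut-off, we may assume that its horizontal spectrum is a compact subset of $\mathbb R^2\setminus\{0\}$. Then

$$
(\varphi,\psi)=(\partial_x\partial_y\alpha+\partial_x^\perp\beta,\,-\Delta_x\alpha),\qquad\alpha=-\Delta_x^{-1}\psi,\quad\beta=\Delta_x^{-1}\partial_x^\perp\cdot\varphi .
$$

Here $\alpha\in H^3(\mathbb R^2;H_0^2(0,1))$ and $\beta\in H^2(\mathbb R^2;H_0^1(0,1))$. Approximating $\alpha$ and $\beta$ in these spaces by functions in $C_c^\infty(\Omega)$ proves the density. The same argument applies in the presence of a force.

### 6.2. The constant 4 needs $\varepsilon$ small in terms of $\rho_0$

This remark is not used in the proof. Fix $\varepsilon>0$. Take $w_1=0$ and $w_0=(\partial_x^\perp\beta(x)\sin\pi y,\,0)\ne0$, with $\hat\beta$ supported in $n\le|\xi|\le n+1$. The free solution satisfies

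$$
[\partial_tw(t)]=e^{-t/2}\Big(\mu+\frac1{4\mu}\Big)|\sin\mu t|\,[w_0],\qquad\mu^2=\varepsilon^2|\xi|^2+\pi^2-\tfrac14 .
$$

At $t=\pi/(2\varepsilon n)$, with $n$ large, this gives $\|\partial_tw(t)\|\ge\frac12\varepsilon n\|w_0\|$.

On bounded sets of frequencies, $M_\rho/\rho\to\sqrt2$ uniformly as $\rho\to0$. Choosing first $n$ large and then $\rho_0$ small, we get

$$
|w(t)|_{X_{\rho_0/2}}\ge5\,|w_0|_{X_{2\rho_0}} .
$$

Now scale the data to size $\delta$. By the proof of (11), the solution of (1) differs from the free solution by $O(\delta^2)$ in $X_{\rho_0}$. So for this pair $(\varepsilon,\rho_0)$, the bound $4\delta$ fails for all sufficiently small $\delta$.
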